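\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Small ball obstructions and Dudley's representation theorem for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Dudley, every functional of a Wiener process is a stochastic integral. We determine when this remains true for a L\'evy process. The criterion is the convergence of a series formed from the L\'evy triplet. It is sufficient for every L\'evy process, and necessary if the small jumps have a monotone density or the process satisfies a scaling condition at small times. Necessity follows from small ball estimates that hold uniformly over all integrands. For a strictly $\alpha$-stable process with positivity parameter $\rho$, every random variable is a stochastic integral if and only if $\alpha\max(\rho,1-\rho)>1/2$. Otherwise no nonzero constant is an integral, and an integral determines its integrand.
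\end{abstract}

\begin{keyword}
integral representation\sep Dudley's theorem\sep L\'evy process\sep small ball estimate\sep stochastic exponential
\MSC[2020] 60H05\sep 60G51\sep 60G52
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let a process $X$ describe the price of an asset. A claim $\xi$, payable at time $1$, can be replicated from zero capital if
\begin{equation}\label{rep}
\xi=\int_0^1\psi_t\,dX_t
\end{equation}
for some predictable process $\psi$. A basic problem is to describe the processes $X$ for which every claim has this form. Dudley \cite{dudley} proved that the Wiener process is one of them. \'Emery, Stricker and Yan \cite{esy} carried his construction over to general filtrations and continuous local martingales, and Ondrej\'at and Veraar \cite{ov} to claims with values in a Banach space. These results impose no admissibility condition on $\psi$, and neither shall we.

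A second line of work concerns long memory. Mishura, Shevchenko and Valkeila \cite{msv} obtained \eqref{rep}, with a pathwise integral, for fractional Brownian motion and terminal values of H\"older processes; see \cite{shsh,shv,vita} for extensions. Mishura and Shevchenko \cite{ms} asked which properties of $X$ are responsible for such results. They showed that H\"older continuity together with a small ball estimate suffices.

All these constructions use the continuity of $X$ in the same way: the hedger trades until the gain reaches a prescribed value, and stops exactly there. A process with jumps overshoots. The overshoot must be hedged in turn, and the successive errors need not tend to zero. To our knowledge, no criterion for \eqref{rep} has been available in this situation.

We give such a criterion for L\'evy processes. From the L\'evy triplet we form two series, $I(1)\le I(\infty)$. Under a mild regularity assumption on the small jumps, exactly one of the following occurs.
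\begin{itemize}
\item $I(\infty)<\infty$, and every claim has the form \eqref{rep}.
\item $I(1)<\infty=I(\infty)$. Every claim known strictly before time $1$ has the form \eqref{rep}, but some bounded claim does not.
\item $I(1)=\infty$. No nonzero constant has the form \eqref{rep}, and $\psi$ is determined by $\xi$.
\end{itemize}
All three cases are realized. The existence statements hold for every L\'evy process. The regularity assumption can also be replaced by a scaling condition, and then the answer is particularly simple: every claim is representable if and only if some small time limit $Y$ of $X$ satisfies $\E\log|\mathcal E(Y)_1|<0$, where $\mathcal E$ is the stochastic exponential. For example, Dudley's theorem holds whenever the Blumenthal--Getoor index exceeds $1$. It fails for the symmetric Cauchy process, but is restored by any nonzero drift. For a stable subordinator it holds exactly when the index exceeds $1/2$. Small ball estimates are again central, but their role is the opposite of that in \cite{ms}: they are the obstruction to \eqref{rep}.

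Several ideas come from earlier work. The passage from constants to general claims by successive corrections follows \cite{dudley,msv,ms}. The small ball estimates use the method of Lyapunov functions \cite{khas,mpw}. For symmetric stable processes the threshold $\alpha=1$ is suggested by the time change of stable integrals \cite{rw} and Kesten's theorem on hitting points \cite{kesten}. Hitting points is not the criterion in general, since a Cauchy process with drift does not hit them. The integrals that give the threshold in the asymmetric stable case are known from the recurrence of oscillating and related random walks \cite{kemp,mpw,rf}, and the same threshold appears in Fournier's work on pathwise uniqueness \cite{fournier}.

Section~\ref{sec2} introduces the two series and proves the representation theorems. Section~\ref{sec3} contains the small ball estimates. In Section~\ref{sec4} we combine them into the main result, Theorem~\ref{thm:main}, and work out examples.

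\section{Representation theorems for L\'evy processes satisfying a series condition}\label{sec2}

Throughout, $X$ is a real L\'evy process with respect to a filtration $(\F_t)_{t\ge0}$ that satisfies the usual conditions. Its triplet $(b,\sigma^2,\nu)$, taken relative to the truncation $x\ind{|x|\le1}$, is not zero. An \emph{integrand} is a predictable process that is integrable with respect to the semimartingale $X$ on the closed interval $[0,1]$. A \emph{claim} is a finite random variable measurable with respect to $\F_{1-}=\sigma(\bigcup_{t<1}\F_t)$. Every integral \eqref{rep} is a claim, and $\F_{1-}=\F_1$ in the augmented natural filtration. We study two properties.
\begin{itemize}
\item[$(D)$] Dudley's property: every claim has the form \eqref{rep}.
\item[$(U)$] Uniqueness: if $c\in\R$ and $c+\int_0^1\psi\,dX=0$ a.s., then $c=0$ and $\psi=0$ almost everywhere with respect to $dt\otimes\Prob$.
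\end{itemize}

Let $g$ be a bounded Borel function that is $C^2$ near $0$, with $g(0)=0$. For $h\in\R$ put
\[
\G_hg=hb\,g'(0)+\tfrac12\sigma^2h^2g''(0)+\int\big(g(hx)-g'(0)hx\ind{|x|\le1}\big)\,\nu(dx).
\]
This is the generator of $hX$ at the origin. It is linear, $g\le\tilde g$ implies $\G_hg\le\G_h\tilde g$, and $\G_{dh}g=\G_h[g(d\,\cdot)]$. With $\chi(x)=(x\wedge1)\vee(-1)$, define
\[
\Phi(h)=\G_h(\chi^2)+|\G_h\chi|.
\]
The function $\Phi$ is even, continuous, and positive away from $0$. For $g\in C_b^2$ we have $|\G_hg|\le C\|g\|_{C^2_b}\Phi(h)$. Objects attached to another L\'evy process $Y$ carry the superscript $Y$. We use two standard facts; see \cite[Theorems III.6.30, II.2.42 and VII.2.9]{js}.
\begin{itemize}
\item[$(F1)$] A predictable $\psi$ is an integrand if and only if $\int_0^1\Phi(\psi_t)\,dt<\infty$ a.s. In that case, if $D=D_0+\int_0^\cdot\psi\,dX$ and $F\in C_b^2$, then
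\[
F(D_t)-\int_0^t\G_{\psi_s}\big[F(D_{s-}+\cdot)-F(D_{s-})\big]\,ds
\]
is a local martingale.
\item[$(F2)$] If $Y^n,Y$ are L\'evy processes and $Y^n_1\to Y_1$ in law, then $\G_1^{Y^n}g\to\G_1^Yg$ for continuous $g$ as above, and $\limsup\nu^{Y^n}(B)\le\nu^Y(B)$ for closed $B\not\ni0$. The sequence $Y_1^n$ is tight if $\Phi^{Y^n}(1)$ is bounded and $\limsup_n\nu^{Y^n}\{|x|>K\}\to0$ as $K\to\infty$.
\end{itemize}
We shall apply $(F2)$ to $Y^n_s=h_nX_{t_ns}$, for which $\G_1^{Y^n}=t_n\G_{h_n}$.

Suppose that the amount still to be earned is $D$, and that the hedger holds $-hD$ units of the asset. A jump $x$ of $X$ multiplies $D$ by $1+hx$, so it increases $-\log|D|$ by $\ell(hx)$, where
\[
\ell(x)=-\log|1+x|\in(-\infty,\infty].
\]
For $R\ge1$ put $\ell_R=(\ell\wedge R)\vee(-R)$ and $q_R=\ell_R^2+\ind{(-\infty,-1]}$. Since $\log^22>1/3$, we have $\chi^2\le3q_R$. Define
\[
A_R(h)=\G_h\ell_R,\qquad V_R(h)=\G_hq_R,\qquad T_R(h)=\nu\{x:\ell(hx)\le-R\}.
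\]
Thus $A_R$ is the truncated drift of $-\log|D|$, $V_R$ measures its fluctuations and the changes of sign of $D$, and $T_R$ is the rate of large setbacks. For $s,\lambda\ge1$, let $\RR(s,\lambda)\in[1,\infty]$ be the infimum of those $R\ge1$ for which some $h\in\R$ satisfies
\begin{equation}\label{good}
V_R(h)\le2R\,A_R(h),\qquad A_R(h)\ge s\big(\lambda+T_R(h)\big).
\end{equation}
This function is nondecreasing in both arguments. Put $\RR(s,\infty)=\lim_{\lambda\to\infty}\RR(s,\lambda)$ and
\begin{equation}\label{series}
I(\lambda)=\sum_{j=0}^\infty2^{-j}\,\RR(2^j,\lambda),\qquad1\le\lambda\le\infty.
\end{equation}

\begin{remark}\label{rem:lambda}
From $\RR(s,2\lambda)\le\RR(2s,\lambda)$ we get $I(2\lambda)\le2I(\lambda)$. Hence $I(1)<\infty$ implies $I(\lambda)<\infty$ for every finite $\lambda$.
\end{remark}

The first lemma will ensure that our strategies are integrable up to time $1$.

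\begin{lemma}\label{lem:mod}
If $V_R(h)\le2RA_R(h)$ and $e^{2R}|d|\le1/2$, then
\[
\Phi(dh)\le3T_R(h)+90e^{2R}|d|A_R(h).
\]
\end{lemma}
\begin{proof}
Let $u=e^R|d|$ and $B=\{\ell\le-R\}$. We claim that
\[
\chi(dx)^2\le6uq_R(x)+\ind B(x),\qquad|\chi(dx)+d\ell_R(x)|\le36uq_R(x)+2\cdot\ind B(x).
\]
On $B$ this is clear. Outside $B$ we have $|x|\le2e^R$, so $\chi(dx)=dx$ and $d^2x^2\le4u^2\chi(x)^2\le6uq_R(x)$. For the second bound outside $B$, note that $|x+\ell_R(x)|\le x^2\le3q_R(x)$ if $|x|\le1/2$. If $|x|>1/2$, then $|x+\ell_R(x)|\le3e^R$ and $q_R(x)\ge1/12$. Applying $\G_h$ gives $\Phi(dh)\le3T_R(h)+42uV_R(h)+|d|A_R(h)$, and the result follows.
\end{proof}

The next lemma replaces the doubling strategy of the continuous theory. It is important that $\eta$ does not depend on the time interval.

\begin{lemma}\label{lem:ladder}
Let $1\le r_0\le r_1\le\cdots$ satisfy $\sum_j2^{-j}r_j<\infty$, and let $\eps\in(0,1)$. There is $\eta>0$, depending only on $\eps$ and $(r_j)$, with the following property. If $0\le t<t'\le1$, $\lambda=1/(t'-t)$, and $\RR(2^j,\lambda)<r_j$ for all $j$, then there is an integrand $\phi$, vanishing outside $(t,t']$, such that with probability at least $1-\eps$
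\begin{equation}\label{success}
\int_0^1\phi\,dX=1\quad\text{and}\quad\int_0^1\Phi(\delta\phi_s)\,ds\le\eps\ \text{ for all }|\delta|\le\eta.
\end{equation}
\end{lemma}
\begin{proof}
For each $j$ choose $R_j\in[1,r_j]$ and $h_j$ satisfying \eqref{good} with $s=2^j$. Write $A_j,V_j,T_j$ for the corresponding quantities. Then
\begin{equation}\label{rate}
\lambda+T_j\le2^{-j}A_j.
\end{equation}
The L\'evy process
\[
Z^j_s=-h_jX_s+\tfrac12\sigma^2h_j^2s+\sum_{u\le s}\big(\ell_{R_j}(h_j\Delta X_u)+h_j\Delta X_u\big)
\]
has jumps bounded by $r_j$ and mean $A_js$. Take $p=1/(2r_j)$. Since $e^{-y}-1+y\le y^2$ for $|y|\le1$, we have $\log\E e^{-pZ^j_1}\le-pA_j+p^2V_j\le0$. So $e^{-pZ^j}$ is a supermartingale. Consider the exit of $Z^j$ from $(-4r_j,7r_{j+1})$. It is downward with probability at most $e^{-2}<1/4$. By Wald's identity, the mean exit time is at most $8r_{j+1}/A_j$.

We now move between the levels $j$. Fix integers $0\le m<n$, and put $\tau_0=t$, $J_0=n$. If $J_k=j>m$, let $\tau_{k+1}$ be the first time after $\tau_k$ at which $Z^j-Z^j_{\tau_k}$ leaves $(-4r_j,7r_{j+1})$. Put $J_{k+1}=j+1$ if it leaves upward, and $J_{k+1}=j-1$ otherwise. We call $(\tau_k,\tau_{k+1}]$ a step at level $j$. The procedure ends if level $m$ is reached. Let $\zeta$ be the supremum of the times $\tau_k$.

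Each step goes up with conditional probability at least $3/4$, so $3^{-J_k}$ is a supermartingale. Therefore level $m$ is reached with probability at most $3^{m-n}$. Moreover, each step at level $j$ is the last one at that level with conditional probability at least $\frac34\cdot\frac23$. So the expected number of steps at any level is at most $2$, and $J_k\to\infty$ a.s.\ on the event that $m$ is not reached. Summing over the steps, we obtain
\[
\Xi:=\sum_k2^{-J_k}A_{J_k}(\tau_{k+1}-\tau_k),\qquad\E\Xi\le\eps_m:=16\sum_{j>m}2^{-j}r_{j+1}.
\]
Call a jump in a step at level $j$ \emph{bad} if $\ell(h_j\Delta X)\le-R_j$. By \eqref{rate}, $\zeta-t\le\Xi/\lambda$, and the expected number of bad jumps is at most $\eps_m$.

Let $D_t=1$, and let $D$ solve $dD_s=h_jD_{s-}\,dX_s$ during each step at level $j$. Put $\phi_s=-h_jD_{s-}$ during such a step, provided that $s\le t'$ and no bad jump has occurred strictly before $s$. Put $\phi_s=0$ otherwise. This process is predictable. Before the first bad jump, the Dol\'eans-Dade formula gives
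\[
|D_s|\le|D_{\tau_k}|\exp\big\{-(Z^j_s-Z^j_{\tau_k})\big\},\qquad\tau_k\le s\le\tau_{k+1},\quad j=J_k.
\]
The increment of $Z^j$ is at least $-5r_j$ throughout the step, and at least $7r_{j+1}$ at the end of an upward step. Set $z_j=7(r_0+\dots+r_j)$. By induction, before the first bad jump,
\begin{equation}\label{depth}
|D_{\tau_k}|\le e^{z_n-z_{J_k}}.
\end{equation}
Consequently, if $s$ belongs to a step at level $j$ and $\phi_s\ne0$, then
\[
e^{2R_j}|D_{s-}|\le e^{z_n-z_j+7r_j}=e^{z_n-z_{j-1}}\le e^{z_n}2^{-j}.
\]
Take $\eta=e^{-z_n}/2$. For $|\delta|\le\eta$, Lemma~\ref{lem:mod} and \eqref{rate} yield $\Phi(\delta\phi_s)\le48\cdot2^{-j}A_j$. Hence $\int_0^1\Phi(\delta\phi_s)\,ds\le48\,\Xi$. By $(F1)$, $\eta\phi$ is an integrand, and so is $\phi$.

Suppose that level $m$ is not reached, that there is no bad jump, and that $48\,\Xi\le\eps$. Then $\zeta<t'$, and \eqref{depth} gives $\int_0^1\phi\,dX=\lim_k(1-D_{\tau_k})=1$. Thus \eqref{success} fails with probability at most $3^{m-n}+\eps_m+48\eps_m/\eps$. Choose first $m$ and then $n$ to make this less than $\eps$. The choice depends only on $\eps$ and $(r_j)$.
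\end{proof}

\begin{theorem}\label{thm:suff}
Let $X$ be any nonzero L\'evy process.
\begin{itemize}
\item[$(1)$] If $I(\infty)<\infty$, then $(D)$ holds.
\item[$(2)$] If $I(1)<\infty$ and $t<1$, then every $\F_t$-measurable claim has the form \eqref{rep} with $\psi=0$ on $[0,t]$. In particular, $(U)$ fails.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Put $r_j=\RR(2^j,\infty)+1$, so that Lemma~\ref{lem:ladder} applies on every interval. Let $\eta_n$ correspond to $\eps=2^{-n}$. We may assume that $\eta_n\downarrow0$. Since $\xi$ is $\F_{1-}$-measurable, there are times $t_1<t_2<\cdots$ tending to $1$ and $\F_{t_n}$-measurable variables $\xi_n$ such that
\[
\Prob\big(|\xi-\xi_n|>\eta_{n+1}/2\big)\le2^{-n}.
\]
Let $\phi^n$ be given by Lemma~\ref{lem:ladder} on $(t_n,t_{n+1}]$ with $\eps=2^{-n}$. Put $\psi=0$ on $[0,t_1]$ and at time $1$, and define recursively
\[
\delta_n=\xi_n-\int_0^{t_n}\psi\,dX,\qquad\psi=\delta_n\phi^n\ \text{ on }(t_n,t_{n+1}].
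\]
Each $\delta_n\phi^n$ is an integrand, because $\delta_n$ is $\F_{t_n}$-measurable. By the Borel--Cantelli lemma, almost surely for all large $n$, the process $\phi^n$ satisfies \eqref{success} and $|\xi-\xi_n|\le\eta_{n+1}/2$. Hence, for all large $n$,
\[
\int_0^{t_{n+1}}\psi\,dX=\xi_n,\qquad|\delta_n|=|\xi_n-\xi_{n-1}|\le\eta_n,\qquad\int_{t_n}^{t_{n+1}}\Phi(\psi_s)\,ds\le2^{-n}.
\]
By $(F1)$, $\psi$ is an integrand, and $\int_0^1\psi\,dX=\lim\xi_n=\xi$.

(2) Use the same construction with $\xi_n=\xi$ and any sequence $t=t_1<t_2<\cdots$ tending to $1$. On the $n$th interval take $r_j=\RR(2^j,1/(t_{n+1}-t_n))+1$, which is allowed by Remark~\ref{rem:lambda}. After the first $n$ for which \eqref{success} holds, all $\delta_n$ vanish. So $\psi$ is an integrand and represents $\xi$. Taking $\xi=1$ shows that $(U)$ fails.
\end{proof}

The condition $I(\infty)<\infty$ is usually easiest to check by zooming in on $X$. A nonzero L\'evy process $Y$ is a \emph{small time limit} of $X$ if $h_nX_{t_n}\to Y_1$ in law for some $t_n\downarrow0$ and $h_n\in\R$. Nonzero multiples of such limits are again such limits. If $\int_{|x|>1}\log|x|\,\nu^Y(dx)<\infty$, put
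\[
\Lambda(Y)=b^Y-\tfrac12(\sigma^Y)^2+\int\big(\log|1+x|-x\ind{|x|\le1}\big)\,\nu^Y(dx)\in[-\infty,\infty).
\]
This number equals $\E\log|\mathcal E(Y)_1|$. Consider the following condition.
\begin{itemize}
\item[$(L)$] Some small time limit $Y$ of $X$ has $\int_{|x|>1}\log|x|\,\nu^Y(dx)<\infty$ and $\Lambda(Y)<0$.
\end{itemize}

\begin{proposition}\label{prop:L}
Condition $(L)$ implies $I(\infty)<\infty$, and hence $(D)$.
\end{proposition}
\begin{proof}
We evaluate $A^Y_R,V^Y_R,T^Y_R$ at $h=1$. Put $P_R=\int_{\ell>1}\ell_R\,d\nu^Y$. As $R\to\infty$, monotone and dominated convergence give
\[
A_R^Y\to-\Lambda(Y)\in(0,\infty],\qquad A^Y_R=P_R+O(1),\qquad V^Y_R\le RP_R+o(R).
\]
If $P_R$ is bounded, dominated convergence even gives $V_R^Y=o(R)$. In either case there are $a>0$ and an integer $R_*\ge1$ such that $A^Y_R>a$ and $V^Y_R<2RA^Y_R$ for $R\ge R_*$.

Let $R_j$ be the least integer $R\ge R_*$ with $T_R^Y\le a2^{-j-1}$. By $(F2)$, for each fixed $R$,
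\[
t_nA_R(h_n)\to A_R^Y,\quad\limsup_nt_nV_R(h_n)\le V_R^Y,\quad\limsup_nt_nT_R(h_n)\le T^Y_R.
\]
Since $t_n\to0$, for every $j$ and $\lambda$ the pair $(R_j,h_n)$ satisfies \eqref{good} with $s=2^j$ once $n$ is large. Thus $\RR(2^j,\infty)\le R_j$. Exchanging the order of summation, we get
\[
I(\infty)\le\sum_j2^{-j}R_j\le2R_*+\frac4a\sum_{R\ge R_*}T_R^Y.
\]
The last sum is finite because $\nu^Y$ has a logarithmic moment at infinity.
\end{proof}

\section{Small ball probability estimates for stochastic integrals}\label{sec3}

In this section $D=c+\int_0^\cdot\psi\,dX$, with $c\in\R$ and an arbitrary integrand $\psi$. For $0\le s<s+t\le1$ and $0<\eps<M$ we estimate
\[
p_{s,t}(\eps,M)=\Prob\Big(|D_{s+t}|\le\eps,\ \sup_{[s,s+t]}|D|\le M\ \Big|\ \F_s\Big)
\]
on the event $\{0<|D_s|\le M\}$. No constant below depends on $c$ or $\psi$. We work under either of two assumptions.
\begin{itemize}
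\item[$(R)$] Regularity: there are $x_0\in(0,\infty]$ and $C_0$ such that, with $\nu_0$ the restriction of $\nu$ to $\{|x|\le x_0\}$, for all $h\in\R$
\[
\int_{-3\le hx\le-1/2}\big(1+\ell(hx)^2\big)\,\nu_0(dx)\le C_0\Big(1+\int_{|hx|\le1/2}h^2x^2\,\nu_0(dx)\Big).
\]
\item[$(C)$] Scaling: there are $C,\gamma>0$ such that $\Phi(uh)\le Cu^\gamma\Phi(h)$ whenever $0<u\le1$ and $uh\ge1$.
\end{itemize}

\begin{remark}
Assumption $(R)$ holds if $\nu_0$ has a density that is nonincreasing in $|x|$ on each half-line. To see this, compare both integrals with the value of the density at $-1/(2h)$. Assumption $(C)$ allows $\nu$ to be singular, or even purely atomic.
\end{remark}

For $f\in C^2(\R)$ with compactly supported derivative, put
\[
\LL_hf(z)=\G_h\big[f(z+\ell(\cdot))-f(z)\big].
\]
The function in brackets belongs to $C_b^2$, being constant near $-1$ and near $\pm\infty$.

\begin{lemma}\label{lem:barrier}
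Let such an $f$ be nonnegative and nondecreasing, and let $w=\log(M/\eps)$. Suppose that $\LL_hf(z)\le\kappa$ for all $h\in\R$ and $z\in[z_0,z_0+w]$, where $\kappa\ge0$. Then
\[
f(z_0+w)\,p_{s,t}(\eps,M)\le f\big(z_0+\log(M/|D_s|)\big)+\kappa t.
\]
\end{lemma}
\begin{proof}
The function $F(d)=f(z_0+\log(M/|d|))$ extends to an element of $C_b^2(\R)$. Let $\tau$ be the first time $u\ge s$ at which $|D_u|\le\eps$ or $|D_u|>M$. For $u\in(s,\tau]$ the drift in $(F1)$ equals $\LL_hf(z)$, with $h=\psi_u/D_{u-}$ and $z=z_0+\log(M/|D_{u-}|)\in[z_0,z_0+w]$. As $F$ is bounded, $\E[F(D_{\tau\wedge(s+t)})\mid\F_s]\le F(D_s)+\kappa t$. On the event defining $p_{s,t}$ we have $\tau\le s+t$ and $F(D_\tau)\ge f(z_0+w)$.
\end{proof}

The first estimate involves a truncation of the series \eqref{series}:
\[
U_\lambda(w)=\sum_{j=0}^\infty2^{-j}\min\{\RR(2^j,\lambda),2^j,w\}.
\]

\begin{theorem}\label{thm:sbR}
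Assume $(R)$, and put $\theta_0=\nu\{|x|>x_0\}$. There is a constant $C$ such that for all $\lambda\ge1$ and $t\le1/\lambda$
\[
p_{s,t}(\eps,M)\le C\,\frac{1+\log(M/|D_s|)}{U_\lambda(\log(M/\eps))}+\theta_0t.
\]
\end{theorem}
\begin{proof}
Let $\varphi(x)=\frac13\big(1-(1-x)_+^3\big)$. For $x\ge0$ and $y\in\R$ we have $0\le\varphi'(x)\le1$, $\varphi''(x)\le-2\varphi'(x)$, and
\begin{equation}\label{phi}
\varphi(x+y)-\varphi(x)\le\varphi'(x)\big(y-\tfrac23y^2\ind{|y|\le1}\big).
\end{equation}
Indeed, \eqref{phi} is clear for $x\ge1$. If $k=1-x>0$, its left side equals $k^2y-ky^2+y^3/3\le k^2(y-\frac23y^2)$ for $y\le k$, and equals $k^3/3\le k^2y/3$ for $y>k$.

Set $C_1=3C_0+4$, $K=24C_1$ and $C_2=8(C_1+1+\theta_0)$. With $w=\log(M/\eps)$, define
\[
R_j=K^{-1}\min\{\RR(2^j,\lambda),2^j,w\},\qquad u(z)=\sum_{j=0}^\infty2^{-j}R_j\,\varphi(z/R_j).
\]
Let $f=\omega\cdot(2C_2+u)$, where $\omega$ is smooth and nondecreasing, $\omega=0$ on $(-\infty,0]$ and $\omega=1$ on $[1,\infty)$. Then $f$ is as in Lemma~\ref{lem:barrier}, $f(z)\le2C_2+2z$ for $z\ge0$, and
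\[
f(2+w)=\|f\|_\infty=2C_2+U_\lambda(w)/(3K).
\]
By that lemma with $z_0=2$, it suffices to prove that
\begin{equation}\label{goal}
\LL_hf(z)\le2C_2\lambda+\theta_0\|f\|_\infty,\qquad h\in\R,\ z\ge2.
\end{equation}

Fix $h$ and $z$. Divide the jump sizes into
\[
E_0=\{|x|>x_0\},\quad E_1=\{|x|\le x_0,\ \ell(hx)\le-z\},\quad E_2=\R\setminus(E_0\cup E_1).
\]
Put $\theta=\nu(E_1)$ and
\begin{gather*}
a=-hb+\tfrac12\sigma^2h^2+\int\big(\ell(hx)\ind{E_2}(x)+hx\ind{|x|\le1}\big)\,\nu(dx),\\
v=\sigma^2h^2+\int_{E_2}\ell(hx)^2\,\ind{\ell(hx)\le1}\,\nu(dx).
\end{gather*}
The integral on the right side of $(R)$ is at most $3v$. Also, $\ell(hx)>1$ implies $-3\le hx\le-1/2$, while $hx<-3$ implies $\ell(hx)<0$ and $\ell(hx)^2>1/3$. So $(R)$ gives
\begin{equation}\label{useR}
\sigma^2h^2+\int_{E_2}\big(\ell(hx)^2+\ind{hx\le-1}\big)\,\nu(dx)\le C_1(1+v).
\end{equation}
In particular $a$ is finite. The increment $f(z+\ell(hx))-f(z)$ is at most $\|f\|_\infty$ on $E_0$, at most $-2C_2$ on $E_1$, and at most $u(z+\ell(hx))-u(z)$ on $E_2$. Note that $\varphi'(z/R_j)=0$ unless $R_j>z$. Therefore \eqref{phi} yields
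\begin{equation}\label{sum}
\LL_hf(z)\le\theta_0\|f\|_\infty-2C_2\theta+\sum_{j=0}^\infty2^{-j}\varphi'(z/R_j)\Big(a-\frac{2v}{3R_j}\Big).
\end{equation}

We claim that if the $j$th term of this sum is positive, then
\begin{equation}\label{claim}
a<C_22^j(\lambda+\theta).
\end{equation}
Positivity means that $R_j>z$ and $v<\frac32R_ja$. Put $L=KR_j/2$ and $\theta'=\theta+\theta_0$. Then $z\le L\le2^j$, $L<\RR(2^j,\lambda)$ and $C_1v\le La/8$. From \eqref{useR} and $(y-L)_+\le y^2/L$ we obtain
\begin{gather*}
A_L(h)\ge a-C_1(1+v)/L-L\theta',\\
V_L(h)\le C_1(1+v)+2L^2\theta',\qquad T_L(h)\le\theta'.
\end{gather*}
If \eqref{claim} fails, then $C_1\le a/8$ and $L\theta'\le2^j(\lambda+\theta')\le a/8$. It follows that $A_L(h)\ge a/2$, $V_L(h)\le La$ and $A_L(h)\ge2^j(\lambda+T_L(h))$. So $(L,h)$ satisfies \eqref{good} with $s=2^j$. This contradicts $L<\RR(2^j,\lambda)$ and proves the claim.

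If the sum in \eqref{sum} has a positive term, let $i$ be the index of the first one. By \eqref{claim}, the sum is at most $2^{1-i}a\le2C_2(\lambda+\theta)$. This proves \eqref{goal}.
\end{proof}

Under $(C)$ we argue by compactness instead.

\begin{theorem}\label{thm:sbC}
Assume that $(C)$ holds and $(L)$ fails. There is $z_0\ge3$, and for every $w>0$ a finite constant $\kappa_w$, such that for $\log(M/\eps)=w$
\[
p_{s,t}(\eps,M)\le\frac{\log\big(z_0+\log(M/|D_s|)\big)+\kappa_wt}{\log(z_0+w)}.
\]
\end{theorem}
\begin{proof}
By $(C)$, $\Phi(h)\to\infty$ as $|h|\to\infty$, and
\[
\nu\{x:|hx|>K\}\le\Phi(h/K)\le CK^{-\gamma}\Phi(h),\qquad1\le K\le|h|.
\]
By $(F2)$, the variables $hX_{1/\Phi(h)}$ are tight as $|h|\to\infty$. Let $\mathcal T$ be the set of L\'evy processes $Y$ for which the law of $Y_1$ is one of their limit points. This set is compact for convergence in law. Each $Y\in\mathcal T$ has $\Phi^Y(1)=1$, so it is a small time limit, and
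\begin{equation}\label{tail}
\nu^Y\{|x|>K\}\le CK^{-\gamma},\qquad K\ge1.
\end{equation}
Since $(L)$ fails, $0\le\Lambda(Y)<\infty$.

Next, the continuous functional $Q(Y)=\G_1^Y(\ell_1^2)$ does not vanish on $\mathcal T$. Indeed, if $Q(Y)=0$, then all jumps of $Y$ equal $-2$. Since they are bounded,
\[
\Lambda(hY)=h\,\E Y_1-\tfrac12h^2\operatorname{Var}Y_1+O(|h|^3),\qquad h\to0.
\]
As $Y\ne0$, this is negative for some $h$, which would give $(L)$. Hence $q=\min_{\mathcal T}Q>0$.

Let $z_0\ge3$, to be fixed below. Take a smooth nondecreasing $f$ with compactly supported derivative such that $0\le f(z)\le\log(z\vee1)$ everywhere and $f(z)=\log z$ on $[2,z_0+w+1]$. Recall that $\log(1+x)\le x-\frac14(x^2\wedge1)$. For $z\in[z_0,z_0+w]$ and $y\in\R$ this gives
\[
f(z+y)-f(z)\le\frac yz-\frac{y^2\wedge1}{4z^2}+\frac{|y|}z\,\ind{y<1-z}.
\]
Substitute $y=\ell(x)$ and apply the generator of $Y\in\mathcal T$. This is legitimate because $\Lambda(Y)$ is finite. Using \eqref{tail}, we get
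\[
\LL^Y_1f(z)\le-\frac{\Lambda(Y)}z-\frac q{4z^2}+C'e^{-\gamma z},
\]
with $C'$ independent of $Y$, $z_0$ and $w$. Fix $z_0$ so large that the right side is negative for all $z\ge z_0$.

It follows that $\LL_hf(z)$ is bounded above on $\R\times[z_0,z_0+w]$. Otherwise $\LL_{h_n}f(z_n)\to\infty$ for some $h_n$ and $z_n\to z$. Then $\Phi(h_n)\to\infty$, so $|h_n|\to\infty$. Along a subsequence, $h_nX_{1/\Phi(h_n)}\to Y_1$ with $Y\in\mathcal T$. The function $f(z+\ell(\cdot))-f(z)$ depends continuously on $z$ in the norm of $C_b^2$. So $(F2)$ gives $\LL_{h_n}f(z_n)/\Phi(h_n)\to\LL_1^Yf(z)<0$, a contradiction. Lemma~\ref{lem:barrier} completes the proof.
\end{proof}

\section{Necessary and sufficient conditions for representation}\label{sec4}

We first turn a small ball estimate into a claim that cannot be hedged. The claim reveals its information so late that the hedger has no time to react.

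\begin{lemma}\label{lem:claim}
Let $\nu(\R)=\infty$. Suppose that for all $0<\eta<1<M$ there are $\eps,t_*\in(0,1)$ such that
\begin{equation}\label{N}
p_{s,1-s}(\eps,M)\le\tfrac14\quad\text{on }\{|D_s|\ge\eta\}
\end{equation}
for all $s\in[1-t_*,1)$ and all $D$ as in Section~\ref{sec3}. Then some bounded claim is not of the form $c+\int_0^1\psi\,dX$.
\end{lemma}
\begin{proof}
Put $\eta_1=1/2$. Given $\eta_n$, let $\eps_n$ and $t_{*,n}$ correspond to $\eta=\eta_n$ and $M=n+1$, and put $\eta_{n+1}=(\eta_n\wedge\eps_n)/2$. Choose $t_1<t_2<\cdots$ tending to $1$ with $t_n\ge1-t_{*,n}$. Since $\nu$ is infinite, the increments of $X$ have no atoms \cite[Theorem 27.4]{sato}. So there is a function $\beta_n$ of $X_{t_{n+1}}-X_{t_n}$ that takes the values $\pm1$ with probability $1/2$ each. Put
\[
\xi=\sum_{k\ge1}\eta_k\beta_k,\qquad\xi_n=\sum_{k\le n}\eta_k\beta_k.
\]
Then $|\xi|\le1$ and $|\xi-\xi_n|\le\eps_n$.

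Suppose that $\xi=W_1$, where $W=c+\int_0^\cdot\psi\,dX$. Choose an $\F_{t_n}$-measurable sign $\beta$ such that $|W_{t_n}-\xi_{n-1}-\eta_n\beta|\ge\eta_n$. Consider $D=W-\xi_{n-1}-\eta_n\beta$ on $[t_n,1]$. The shift is $\F_{t_n}$-measurable and takes finitely many values, so \eqref{N} applies to $D$ with $s=t_n$. The event $\{\beta_n=\beta\}$ has probability $1/2$, and $|D_1|\le\eps_n$ on it. Also $|D|\le|W|+1$. Hence
\[
\tfrac12\le\tfrac14+\Prob\big(\textstyle\sup_{[0,1]}|W|>n\big)
\]
for every $n$. This is impossible, because the paths of $W$ are bounded.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a nonzero L\'evy process.
\begin{itemize}
\item[$(1)$] Under $(R)$, property $(D)$ holds if and only if $I(\infty)<\infty$, and property $(U)$ holds if and only if $I(1)=\infty$.
\item[$(2)$] Under $(C)$, the conditions $(D)$, $(L)$ and $I(\infty)<\infty$ are equivalent.
\end{itemize}
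In both cases, if $(D)$ fails, then some bounded claim is not representable. If moreover $\nu$ is infinite, this claim can be chosen so that no initial capital makes it representable.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:suff} and Proposition~\ref{prop:L}, we have $(L)\Rightarrow I(\infty)<\infty\Rightarrow(D)$, and $(U)\Rightarrow I(1)=\infty$. We prove the converses.

Assume either that $(R)$ holds and $I(\infty)=\infty$, or that $(C)$ holds and $(L)$ fails. In both situations $(L)$ fails. Suppose first that $\nu$ is finite. A Gaussian part or a nonzero drift would be a small time limit, and would give $(L)$. So $X$ is a compound Poisson process. Every integral then vanishes on the event that there is no jump, and the claim $1$ is not representable.

Now let $\nu$ be infinite. It suffices to check \eqref{N}. In the first situation, as $\lambda,w\to\infty$,
\[
U_\lambda(w)\uparrow\sum_j\min\{2^{-j}\RR(2^j,\infty),1\}=\infty.
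\]
In Theorem~\ref{thm:sbR}, choose $\lambda$ and $\eps$ to make the first term at most $1/8$ on $\{\eta\le|D_s|\le M\}$. Then choose $t_*<1/\lambda$ with $\theta_0t_*\le1/8$. In the second situation use Theorem~\ref{thm:sbC}, choosing first $w$ large and then $t_*$ small.

Finally, assume $(R)$ and $I(1)=\infty$, so that $U_1(w)\to\infty$ as $w\to\infty$. In Theorem~\ref{thm:sbR} take $\lambda=1$, let $\eps\to0$, and then let $M\to\infty$. This gives
\begin{equation}\label{polar}
\Prob(D_{s+t}=0\mid\F_s)\le\theta_0t\quad\text{on }\{D_s\ne0\}.
\end{equation}
So if $\theta_0t<1$ and $D_{s+t}=0$ a.s., then $D_s=0$ a.s. Starting from $D_1=0$ and going backward, we find that $D$ vanishes identically. Thus $c=0$, and the characteristics of $D$ vanish. The latter means that $\Phi(\psi)=0$, that is $\psi=0$, almost everywhere.
\end{proof}

\begin{remark}
Properties $(D)$ and $(U)$ do not change if $\Prob$ is replaced by an equivalent measure, or $X$ by an integral of a nonvanishing integrand. Thus the theorem also covers exponential L\'evy models $\mathcal E(X)$ with $\Delta X>-1$. For processes that satisfy neither $(R)$ nor $(C)$, we have proved only the sufficient conditions of Section~\ref{sec2}.
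\end{remark}

\subsection{Examples}

We shall use the classical integrals, valid for $0<\alpha<1$,
\begin{equation}\label{mellin}
\int_0^\infty\frac{\log(1+x)}{x^{1+\alpha}}\,dx=\frac{\pi}{\alpha\sin\pi\alpha},\qquad
\int_0^\infty\frac{\log|1-x|}{x^{1+\alpha}}\,dx=\frac\pi\alpha\cot\pi\alpha.
\end{equation}
They remain true for $1<\alpha<2$ if the linear Taylor terms are subtracted from the logarithms.

\subsubsection{Stable processes and their domains of attraction}

Let $Y\ne0$ be strictly $\alpha$-stable, $0<\alpha\le2$, and put $\rho=\Prob(Y_1>0)$. A nonzero drift is included, with $\alpha=1$ and $\rho\in\{0,1\}$.

\begin{corollary}\label{cor:stable}
Suppose that $X_t/c(t)\to Y_1$ in law as $t\downarrow0$, for some positive function $c$. Then $X$ has property $(D)$ if and only if
\begin{equation}\label{threshold}
\alpha\max(\rho,1-\rho)>\tfrac12.
\end{equation}
If $X=Y$ and \eqref{threshold} fails, then $(U)$ holds, and $\Prob(\int_0^1\psi\,dX=x)=0$ for every integrand $\psi$ and every $x\ne0$.
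\end{corollary}
\begin{proof}
By convergence of types, the small time limits of $X$ are the nonzero multiples of $Y$, and $c$ is regularly varying with index $1/\alpha$. Choose $t(h)$ with $hc(t(h))\to1$ as $h\to\infty$. By $(F2)$, $t(h)\Phi(uh)\to u^\alpha\Phi^Y(1)$ for $u>0$. So $\Phi$ is regularly varying with index $\alpha$, and Potter's bounds \cite[Theorem 1.5.6]{bgt} give $(C)$.

We show that $\Lambda(Y)$ has the sign of $\cos\pi\alpha(1-\rho)$. For $\alpha=2$ both are negative. For $\alpha\ne1,2$, the L\'evy density is $c_\pm|x|^{-1-\alpha}$ on the two half-lines, where $c_+=k\sin\pi\alpha\rho$ and $c_-=k\sin\pi\alpha(1-\rho)$ for some $k>0$; see \cite{kkpw}. By \eqref{mellin},
\[
\Lambda(Y)=\frac{\pi(c_++c_-\cos\pi\alpha)}{\alpha\sin\pi\alpha}=\frac{k\pi}\alpha\cos\pi\alpha(1-\rho).
\]
For $\alpha=1$, $Y$ is a multiple of the symmetric Cauchy process plus a drift $\mu$. Since $\int_0^\infty x^{-2}\log|1-x^2|\,dx=0$, we have $\Lambda(Y)=\mu$, which has the sign of $\rho-1/2$.

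Always $0\le\alpha(1-\rho)\le1$, so $\Lambda(Y)<0$ if and only if $\alpha(1-\rho)>1/2$. Passing to $-Y$ exchanges $\rho$ and $1-\rho$, and $\Lambda(hY)=h^\alpha\Lambda(Y)$ for $h>0$. Thus $(L)$ is equivalent to \eqref{threshold}, and Theorem~\ref{thm:main}(2) applies.

Let $X=Y$, and let \eqref{threshold} fail. Then $(R)$ holds with $x_0=\infty$, and $T_R(h)$ is comparable to $|h|^\alpha e^{-\alpha R}$ for $R\ge1$. Therefore
\[
A_R(h)\le-\Lambda(hX)+\int_R^\infty T_y(h)\,dy\le CT_R(h).
\]
So $\RR(s,1)=\infty$ for $s>C$, and $I(1)=\infty$. It remains to apply Theorem~\ref{thm:main}(1), and \eqref{polar} with $\theta_0=0$.
\end{proof}

For symmetric stable processes \eqref{threshold} reads $\alpha>1$. For stable subordinators it reads $\alpha>1/2$.

\subsubsection{Processes of index greater than one}

The next result needs no regularity at all. The symmetric Cauchy process shows that the exponent $1$ in it cannot be lowered.

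\begin{corollary}
Property $(D)$ holds if $\sigma\ne0$, or if $\int_{|x|\le1}|x|^r\,\nu(dx)=\infty$ for some $r>1$. It also holds if $X$ has finite variation and nonzero drift.
\end{corollary}
\begin{proof}
In the last case $X_t/t$ tends to the drift \cite[Theorem 43.20]{sato}, and $(L)$ follows. In the other cases $h^{-q}\Phi(h)$ is unbounded on $[1,\infty)$ for some $q\in(1,2)$. Take $h_n\to\infty$ such that its maximum over $[1,h_n]$ is attained at $h_n$. Then $\Phi(uh_n)\le u^q\Phi(h_n)$ for $1/h_n\le u\le1$. By $(F2)$, a subsequence of $h_nX_{1/\Phi(h_n)}$ yields a small time limit $Y$ with $\nu^Y\{|x|>K\}\le K^{-q}$ for $K\ge1$. If $Y$ is a pure drift, then $(L)$ holds.

Otherwise fix $p\in(1,q)$ and put $k(x)=\int_0^xu^{-1-p}\log|1-u^2|\,du$. This function decreases on $(0,\sqrt2)$, and then increases to the limit $(\pi/p)\cot(\pi p/2)<0$, by \eqref{mellin}. So $k<0$ on $(0,\infty)$. Since $\int(x^2\wedge|x|^p)\,\nu^Y(dx)<\infty$, Fubini's theorem gives
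\[
\int_0^1\frac{\Lambda(hY)+\Lambda(-hY)}{h^{1+p}}\,dh=-\frac{(\sigma^Y)^2}{2-p}+\int|x|^pk(|x|)\,\nu^Y(dx)<0.
\]
Hence $\Lambda(hY)<0$ for some $h\ne0$, and $(L)$ holds again.
\end{proof}

\subsubsection{Normal inverse Gaussian and variance gamma processes}

A normal inverse Gaussian process has
\[
\log\E e^{iuX_1}=i\mu u+\delta\big(\sqrt{a^2-\beta^2}-\sqrt{a^2-(\beta+iu)^2}\big),\qquad\delta>0,\ |\beta|<a.
\]
The characteristic function of $X_t/t$ tends to $e^{i\mu u-\delta|u|}$. By Corollary~\ref{cor:stable}, $(D)$ holds if and only if $\mu\ne0$.

A variance gamma process has finite variation, so it has property $(D)$ if its drift is nonzero. Suppose that the drift is zero. The L\'evy density is monotone on each half-line and at most $c/|x|$. Hence $(R)$ holds, and
\[
A_R(h)=\int\ell_R(hx)\,\nu(dx)\le c\int_{-2}^0\frac{\ell(x)}{|x|}\,dx<\infty
\]
uniformly in $R$ and $h$. Thus $I(1)=\infty$, and $(U)$ holds.

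\subsubsection{A process in the intermediate regime}

Let $X$ be the sum of a symmetric Cauchy process and an independent stable subordinator of index $\beta\in(1/2,1)$. Then $X_t/t$ converges to a symmetric Cauchy law, so some bounded claim is not representable.

On the other hand, the proof of Corollary~\ref{cor:stable} gives $\Lambda(-hX)=-ch^\beta$ for $h>0$, with $c>0$. By scaling and the inequality $\ell_R\ge\ell-\ell^2/R$, for $h,R\ge1$ we have
\[
A_R(-h)\ge ch^\beta-Ch/R,\qquad V_R(-h)\le Ch,\qquad T_R(-h)\le Che^{-\beta R}.
\]
Take $R=Kh^{1-\beta}$ with $K=2C/c$. For large $h$, the pair $(R,-h)$ satisfies \eqref{good} with $\lambda=1$ and $s=ch^\beta/4$. Hence $\RR(s,1)=O(s^{1/\beta-1})$, and $I(1)<\infty$ because $\beta>1/2$. By Theorem~\ref{thm:suff}(2), every claim known strictly before time $1$ is representable. So for processes with jumps, unlike in Dudley's theorem, the ability to earn any constant on any time interval does not imply that all claims can be replicated.

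\end{document}
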